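# Hyperquot schemes in positive genus: dimension, irreducibility and curve counts for flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the hyperquot compactification of the space of maps from $\mathbb P^1$ to a flag variety is irreducible, and that its tautological integrals count maps. We extend both statements to every smooth curve of genus $g\ge1$, under the condition $d_i>g\,s_i(n-s_i)$ on the degrees. For complete flags this condition is necessary and sufficient for the compactification to be a variety of the expected dimension in which maps are dense. For complete flags we also compute its dimension in every multidegree. Finally, we show that hyperquot integrals equal fixed-domain Gromov–Witten invariants in all degrees. This answers two problems of Ontani, Sinha and Xu.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb C$. Let $C$ be a smooth connected projective curve of genus $g$. Fix $0=s_0<s_1<\dots<s_l<s_{l+1}=n$. Let $X$ be the variety of flags of subspaces of $\mathbb C^n$ of dimensions $s_1,\dots,s_l$, with tautological subbundles $S_i$. For $I\subset\{1,\dots,l\}$, let $X_I$ be the flag variety that retains only the steps $i\in I$; thus $X_\emptyset$ is a point.

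For $d\in\mathbb Z_{\ge0}^l$, the *hyperquot scheme* $Q_d$ parametrizes chains of subsheaves
$$E_1\subset\dots\subset E_l\subset\mathcal O_C^n,\qquad \operatorname{rk}E_i=s_i,\quad \deg E_i=-d_i .$$
It is projective and contains $M_d=\operatorname{Mor}_d(C,X)$ as an open subscheme. Its expected dimension is
$$v(d)=(1-g)\dim X+c(d),\qquad c(d)=\sum_i(s_{i+1}-s_{i-1})d_i .$$
We write $|d|=\sum d_i$ and $\|d\|=\max d_i$, and we set $E_0=0$, $E_{l+1}=\mathcal O_C^n$.

Fix distinct points $p_1,\dots,p_N\in C$, with $N\geq 1$. A *special class* is a class $\gamma=c_\beta(S_\alpha^\vee)$ with $0\le\beta\le s_\alpha$. For special classes $\gamma_\nu=c_{\beta_\nu}(S^\vee_{\alpha_\nu})$ put
$$\mathrm{HQ}_d(\gamma_1,\dots,\gamma_N)=\int_{[Q_d]^{\rm vir}}\prod_\nu c_{\beta_\nu}\big(\mathcal E_{\alpha_\nu}^\vee|_{Q_d\times p_\nu}\big),$$
where $\mathcal E_\bullet$ is the universal chain.

Let $\overline M_d$ be the fibre of $\overline{\mathcal M}_{g,N}(X,d)\to\overline{\mathcal M}_{g,N}$ over $(C,p_1,\dots,p_N)$, with the pulled-back virtual class. For arbitrary classes $\gamma_\nu$, the *fixed-domain Gromov–Witten invariant* is
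$$\mathrm{GW}_d(\gamma_1,\dots,\gamma_N)=\int_{[\overline M_d]^{\rm vir}}\prod_\nu \mathrm{ev}_\nu^*\gamma_\nu .$$

### 1.2 Previous results

**Genus zero.** Kim [K] proved that $Q_d$ is smooth, irreducible and rational. He also proved that $\mathrm{HQ}_d$ counts maps when $\beta_\nu<s_{\alpha_\nu+1}-s_{\alpha_\nu-1}$. Ciocan-Fontanine [CF] proved enumerativity without that restriction.

**Grassmannians.** In any genus and for $d\gg0$, the Quot scheme is irreducible of the expected dimension [BDW, PR] and its integrals are enumerative [Be]. They agree with Gromov–Witten invariants in all degrees [MO, ST]. Explicit irreducibility bounds for maps from elliptic curves to Grassmannians and some other homogeneous spaces are in [PP].

**Flag varieties in positive genus.**

* Holla [Ho], extending work of Harder, proved that spaces of parabolic reductions of a principal bundle, such as $M_d$, are irreducible of the expected dimension when the degree is sufficiently deep in the dominant chamber. Hurtubise [Hu] proved a topological stability theorem for spaces of maps of large degree.
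* Rasul and Sebastian [RS] proved that $Q_d$ is an integral local complete intersection of dimension $v(d)$ if $d_1\gg\dots\gg d_l\gg0$, or if $l=2$ and $0\ll d_1\ll d_2$. They allow any ambient vector bundle and prove normality in many cases. They ask about the range $0\ll d_1\ll\dots\ll d_l$.
* Lian and Pandharipande [LP] proved that $\mathrm{GW}_d$ is enumerative for point insertions, a general pointed curve, and large degree.
* Ontani, Sinha and Xu [OSX] proved a Vafa–Intriligator formula for $\mathrm{HQ}_d$. They ask when $\mathrm{HQ}_d$ is enumerative (Problem 1.12, on which they announce further work). They also ask whether $\mathrm{HQ}_d=\mathrm{GW}_d$ always holds (Problem 1.13).

### 1.3 New results

From now on $g\ge1$. The curve $C$ and the distinct points $p_\nu$ are arbitrary. Define
$$\delta(d)=\max_{I\subset\{1,\dots,l\}}\Big(g\dim X_I-\sum_{i\in I}d_i\Big)\ \ge 0 .$$

**Theorem 1 (dimension).** *For every $d\in\mathbb Z^l_{\ge0}$,*
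$$\max_I\Big(g\dim X_I-\sum_{i\in I}(s_{i+1}-s_i)d_i\Big)\ \le\ \dim Q_d-v(d)\ \le\ \delta(d).$$
*In particular, for complete flags, $\dim Q_d=v(d)+\delta(d)$ in every multidegree.*

**Theorem 2 (irreducibility).** *Suppose that*
$$d_i>g\,s_i(n-s_i)\qquad\text{for all } i.\tag{$*$}$$
*Then $Q_d$ is an integral local complete intersection of dimension $v(d)$, and $M_d$ is dense in it. This conclusion fails if, for some $i$, we have $s_{i+1}=s_i+1$ and $d_i\le g\,s_i(n-s_i)$. So for complete flags $(*)$ is necessary and sufficient.*

**Theorem 3 (enumerativity).** *Let $Y_1,\dots,Y_N\subset X$ be general translates of subvarieties whose codimensions sum to $v(d)$. Let $T\subset M_d$ be the scheme of maps with $f(p_\nu)\in Y_\nu$ for all $\nu$.*

*(a) If $(*)$ holds and the $Y_\nu$ are the Schubert varieties of special classes, then $T$ consists of $\mathrm{HQ}_d([Y_1],\dots,[Y_N])$ reduced points.*

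*(b) If $d_i>g\dim X$ for all $i$, then for arbitrary $Y_\nu$ the scheme $T$ consists of $\mathrm{GW}_d([Y_1],\dots,[Y_N])$ reduced points.*

**Theorem 4 (comparison).** *For every $d\in\mathbb Z_{\ge0}^l$ and all special classes,*
$$\mathrm{HQ}_d(\gamma_1,\dots,\gamma_N)=\mathrm{GW}_d(\gamma_1,\dots,\gamma_N)\in\mathbb Z_{\ge0}.$$

Theorems 3(a) and 4 answer Problems 1.12 and 1.13 of [OSX]. In particular, their Vafa–Intriligator formula always computes Gromov–Witten invariants, and under $(*)$ it counts actual maps. Theorem 2 imposes no relation among the $d_i$, so it answers the question of [RS] for the trivial bundle.

The inequalities in Theorem 3 cannot be made non-strict in general. For $X=\mathbb P^1$ and $g=d=1$ there are no maps, while $Q_1=C\times\mathbb P^1$ and the integral is $2$. We do not claim that $(*)$ is optimal for every partial flag variety. Like Kim, we treat only the trivial ambient bundle.

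**Method.** We describe maps by their poles and principal parts, an idea taken from [G, BHMM, Hu]. In genus zero, coordinates of the kind used below appear in [FKMM]. In genus $g$ these coordinates satisfy $g\binom n2$ multilinear equations. The main new step is Proposition 2.1, which analyses any subset of these equations by a secant argument and a degeneration to monomials or binomials.

### 1.4 Standard tools

**(T1)** The scheme $Q_d$ has a perfect obstruction theory of virtual dimension $v(d)$ [MR, Theorem A]. Hence every component has dimension at least $v(d)$. If $\dim Q_d=v(d)$, then $Q_d$ is a local complete intersection and $[Q_d]^{\rm vir}=[Q_d]$.

**(T2)** (Kleiman [Kl].) Let $Z\to H$ be a morphism from a variety to a homogeneous space, and let $Y\subset H$ be a subvariety. The preimage of a general translate of $Y$ is empty or has dimension $\dim Z-\operatorname{codim}Y$. It is smooth if $Z$ and $Y$ are smooth.

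We also use that a generically reduced local complete intersection is reduced.

## 2. A system of multilinear equations

### 2.1 The equations

Choose distinct points $o,o_1,\dots,o_g\in C$ such that $\mathcal L=\mathcal O(o_1+\dots+o_g-o)$ has $H^0=H^1=0$. Choose a nonconstant rational function $z$ and a nonempty open set $U\subset C\setminus\{o,o_1,\dots,o_g\}$ on which $z$ is regular and étale.

For $w\in U$ there is a unique function $G(\cdot,w)\in H^0(\mathcal L(w))$ with polar part $1/(z-z(w))$ at $w$. By cohomology and base change it depends algebraically on $w$. So $G$ is regular on $U\times U$ away from the diagonal, and $G(x,w)-1/(z(x)-z(w))$ is regular near the diagonal.

Let $\omega_a(w)$ be the coefficient of the simple pole of $G(\cdot,w)$ at $o_a$, in a fixed local parameter. The regular functions $\omega_1,\dots,\omega_g$ on $U$ are linearly independent. Indeed, for general $w_1,\dots,w_g$ we have $H^0(\mathcal O(\sum w_k-o))=0$. Hence no nontrivial combination of the $G(\cdot,w_k)$ is regular at all the $o_a$, and the matrix $(\omega_a(w_k))$ is invertible.

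Fix $e\in\mathbb Z_{\ge0}^{n-1}$. Take a set of labels $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_{n-1}$ with $|\Lambda_k|=e_k$. We say that the labels in $\Lambda_k$ have *colour* $k$. Let $B\subset U^\Lambda$ be the space of tuples $(w_\lambda)$ of distinct points, and let $(y_\lambda)$ be coordinates on $\mathbb A^\Lambda$. Put
$$\mathcal R=\{(i,j,a):1\le i\le j\le n-1,\ 1\le a\le g\}.$$
For $(i,j,a)\in\mathcal R$ define a function on $B\times\mathbb A^\Lambda$ by
$$F_{ija}=\sum_{\lambda_i\in\Lambda_i,\dots,\lambda_j\in\Lambda_j}\omega_a(w_{\lambda_i})\prod_{k=i}^{j-1}G(w_{\lambda_k},w_{\lambda_{k+1}})\ \ y_{\lambda_i}\cdots y_{\lambda_j}.$$

For $\mathcal A\subset\mathcal R$, let $Z_e(\mathcal A)\subset B\times\mathbb A^\Lambda$ be the zero scheme of the $F_\sigma$ with $\sigma\in\mathcal A$. Let
$$\mu_k=\mu_k(\mathcal A)=\#\{(i,j,a)\in\mathcal A:i\le k\le j\}$$
be the number of these equations that involve colour $k$. Note that $|\mathcal R|=g\binom n2$ and $\mu_k(\mathcal R)=g\,k(n-k)$.

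**Proposition 2.1.**

*(a) If $e_k\ge\mu_k$ for all $k$, then $Z_e(\mathcal A)$ has pure dimension $2|e|-|\mathcal A|$.*

*(b) If $e_k>\mu_k$ for all $k$, then $Z_e(\mathcal A)$ is also integral.*

The proof uses two lemmas. The first treats one colour at a time, and the second treats the general fibre over $B$.

### 2.2 One colour

**Lemma 2.2.** *Let $U'$ be an irreducible curve, and let $\Phi:U'\to\mathbb C^\mu$ be a morphism whose image spans a subspace of dimension $m$. Let $L$ be the set of $(w_1,\dots,w_r,y_1,\dots,y_r)$, with the $w_k\in U'$ distinct, such that $\sum y_k\Phi(w_k)=0$. If $r\ge m$, then $\dim L\le 2r-m$. If $r>m$, then $L$ is irreducible.*

*Proof.* The set $L$ is defined by $m$ equations, so each component has dimension at least $2r-m$. Over the open set where the vectors $\Phi(w_k)$ have rank $m$, it is a vector bundle. That part is irreducible of dimension $2r-m$.

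Suppose instead that these vectors have rank $\rho<m$. Then some $\rho$ of the points determine their span. The preimage of this span in $U'$ is finite, so there are finitely many choices for the other points. The $y_k$ vary in a space of dimension $r-\rho$. This part of $L$ therefore has dimension at most $r$. Finally, $r\le 2r-m$ when $r\geq m$, with strict inequality when $r>m$. ∎

### 2.3 The general fibre

**Lemma 2.3.** *Under hypothesis (a) of Proposition 2.1, the general fibre of $Z_e(\mathcal A)\to B$ has dimension $|e|-|\mathcal A|$. Under hypothesis (b), it is also integral.*

*Proof.* Consider the affine space of tuples $(f_\sigma)_{\sigma\in\mathcal A}$ of homogeneous polynomials in $y$, with $\deg f_{ija}=j-i+1$. The tuples defining a scheme of codimension $|\mathcal A|$ form a Zariski open set, by semicontinuity of the dimension at the origin.

In case (b) we have $|e|>|\mathcal A|$, and the tuples defining an integral scheme of that codimension also form an open set. This is because a positive-dimensional complete intersection cone is integral exactly when its projectivization is, and geometric integrality is open in flat projective families [EGA IV, 12.2.4].

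Both conditions are unchanged by rescaling variables and equations. It therefore suffices to find a path $w(t)\in B$, for small $t\ne0$, along which the rescaled equations converge to a tuple with the required property.

*The path.* Partition $\Lambda$ into *clusters* as follows.

* For each $\sigma=(i,j,a)\in\mathcal A$, take a cluster $K_\sigma$ with one label of each colour $i,\dots,j$.
* In case (b) only, take a cluster $K_0$ with one label of each colour $1,\dots,n-1$.
* Each remaining label forms a *spare* cluster by itself.

The hypotheses say exactly that there are enough labels to do this.

Choose general points $q_K\in U$, one for each cluster. Since the $\omega_a$ are linearly independent, all minors of the matrix $(\omega_a(q_K))$ are nonzero. For $\lambda\in K$ of colour $k$, define $w_\lambda(t)$ near $q_K$ and a new variable $x_\lambda$ by
$$z(w_\lambda(t))=z(q_K)-k\,t^{\eta_K},\qquad y_\lambda=t^{\xi_K}x_\lambda ,$$
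where
$$(\xi_K,\eta_K)=\begin{cases}(h-1,\ h+1)&\text{if }K=K_\sigma\text{ has }h\text{ labels},\\ (0,1)&\text{if }K=K_0,\\ (1,1)&\text{if }K\text{ is spare}.\end{cases}$$
For labels $\lambda,\lambda'$ of colours $k,k+1$, the factor $G(w_\lambda,w_{\lambda'})$ equals $t^{-\eta_K}(1+o(1))$ if both lie in one cluster $K$. It is bounded if they lie in different clusters.

*The limit.* Take a term of $F_{ija}$ and split its sequence $\lambda_i,\dots,\lambda_j$ into maximal runs lying in a single cluster. Define the *defect* of a run of length $r$ in $K$ to be $r\xi_K-(r-1)(\eta_K-1)$. The defect is $h-r\geq0$ for $K_\sigma$, it is $0$ for $K_0$, and it is $1$ for a spare cluster. The corresponding term of $t^{j-i}F_{ija}$ has order in $t$ at least
$$(\text{sum of the defects})+(\text{number of runs})-1 .$$
So only terms consisting of one run of defect zero survive as $t\to0$.

Write $x^{K}=\prod_{\lambda\in K}x_\lambda$, and let $x_{0,k}$ be the variable of colour $k$ in $K_0$. We obtain
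$$\lim_{t\to0}t^{j-i}F_{ija}=\sum_{b:\,(i,j,b)\in\mathcal A}\omega_a(q_{K_{ijb}})\,x^{K_{ijb}}+\omega_a(q_{K_0})\,x_{0,i}\cdots x_{0,j},$$
where the last term is present only in case (b).

*Case (a).* The limit equations generate the ideal $(x^{K_\sigma})_{\sigma\in\mathcal A}$. These monomials involve disjoint sets of variables, so the ideal has codimension $|\mathcal A|$.

*Case (b).* By Cramer's rule, the limit ideal is generated by binomials
$$x^{K_\sigma}-c_\sigma\,x_{0,i}\cdots x_{0,j},\qquad \sigma=(i,j,a)\in\mathcal A,\quad c_\sigma\ne0 .$$
Let $R=\mathbb C[x_{0,1},\dots,x_{0,n-1}]$. Apart from the spare variables, the quotient ring is a tensor product over $R$ of rings of the form
$$R[x_\lambda:\lambda\in K_\sigma]/(x^{K_\sigma}-r_\sigma),\qquad r_\sigma\in R.$$
Each factor is free over $R$, with basis the monomials not divisible by $x^{K_\sigma}$. Hence the quotient ring embeds in its localization at $\prod_k x_{0,k}$. In that localization all variables of $K_\sigma$ are invertible, and the equation indexed by $\sigma$ eliminates one of them. So the localization is the coordinate ring of a torus times an affine space, of dimension $|e|-|\mathcal A|$. The quotient ring is therefore a domain of that dimension. ∎

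### 2.4 Proof of Proposition 2.1

Forgetting the labels of colour $k$ gives a morphism
$$\pi_k:Z_e(\mathcal A)\to Z_{e'}(\mathcal A').$$
Here $e'$ is $e$ with $e_k$ replaced by $0$, and $\mathcal A'$ consists of the equations not involving colour $k$.

With the other colours fixed, the $\mu_k$ equations involving colour $k$ read $\sum_{\lambda\in\Lambda_k}y_\lambda\Phi(w_\lambda)=0$. Here $\Phi$ is a morphism to $\mathbb C^{\mu_k}$ from the complement in $U$ of the points of the other colours. So every fibre of $\pi_k$ has the form in Lemma 2.2, with $r=e_k$ and $m\le\mu_k$.

Let $W$ be an irreducible component of $Z_e(\mathcal A)$. Let $W^\circ$ be the dense open set of its points that lie on no other component.

*Claim. If, for every $k$, all fibres of $\pi_k$ meeting $W^\circ$ are irreducible, then $W$ dominates $B$.*

Such a fibre is contained in $W$. It contains all points with $y_\lambda=0$ for $\lambda\in\Lambda_k$ and with arbitrary admissible positions of colour $k$. Thus the closure of the image of $W$ in $U^\Lambda$ is stable under arbitrary changes of the coordinates of colour $k$. This holds for every $k$, which proves the claim.

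*Proof of (a).* The inequality $\dim W\ge2|e|-|\mathcal A|$ is automatic. We prove the reverse inequality by induction on $|\mathcal A|$. If the claim applies to $W$, it follows from Lemma 2.3.

Otherwise some fibre of some $\pi_k$ meets $W^\circ$ and is reducible. Then $e_k>0$, and Lemma 2.2 forces $m=\mu_k=e_k$. This fibre has dimension at most $2e_k-\mu_k$. The pair $(e',\mathcal A')$ satisfies hypothesis (a), and $|\mathcal A'|=|\mathcal A|-\mu_k<|\mathcal A|$. By induction,
$$\dim W\le (2|e'|-|\mathcal A'|)+(2e_k-\mu_k)=2|e|-|\mathcal A| .$$

*Proof of (b).* By Lemma 2.2, all fibres of all the $\pi_k$ are irreducible. So every component dominates $B$. The general fibre over $B$ is irreducible, so there is only one component.

At a smooth point of a general fibre, the differentials of the $F_\sigma$ are independent. Thus $Z_e(\mathcal A)$ is a generically smooth complete intersection, and hence reduced. ∎

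## 3. Spaces of maps

### 3.1 Complete flags

In this subsection $X=\mathrm{Fl}$ is the complete flag variety, so $l=n-1$ and $s_k=k$. Let $\Delta_k$ be the Plücker coordinate given by the determinant of the projection of $S_k$ onto the first $k$ coordinates. Its zero scheme is a prime divisor, and these divisors are distinct for $k=1,\dots,n-1$. Set $\Delta_n=1$.

Let $M_e^\circ\subset M_e$ be the open set of maps $f$ for which the schemes $D_k=f^{-1}\{\Delta_k=0\}$ are finite, reduced, pairwise disjoint and contained in $U$. By (T2), every $f$ has a $GL_n$-translate in $M_e^\circ$. Since $GL_n$ is connected, it preserves each component of $M_e$. Hence $\dim M_e=\dim M_e^\circ$, and $M_e$ is integral if $M_e^\circ$ is.

Let $\widetilde M_e^\circ\to M_e^\circ$ be the finite étale cover obtained by labelling the points of each $D_k$ by $\Lambda_k$. Let $\mathrm{UT}_n$ be the group of upper unitriangular matrices.

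**Lemma 3.1.** *There is an isomorphism*
$$\widetilde M_e^\circ\cong \mathrm{UT}_n\times\big(Z_e(\mathcal R)\cap\{y_\lambda\ne0\text{ for all }\lambda\}\big).$$

*Proof.* A flag with all $\Delta_k\neq0$ is spanned by the rows $r_1,\dots,r_n$ of a unique $u\in\mathrm{UT}_n$. The row $r_k$ is the unique vector of $E_k$ whose first $k$ coordinates are $(0,\dots,0,1)$.

A map $f\in M_e^\circ$ thus gives a unitriangular matrix $u$ of rational functions. By Cramer's rule, $r_k$ is regular away from $D_k$ and has at most simple poles there. Right multiplication by $\mathrm{UT}_n$ preserves the $\Delta_k$. So we may split off the factor $u(o)$ and assume that $u(o)=1$.

Let $\lambda\in\Lambda_k$, and put $\zeta=z-z(w_\lambda)$. Near $w_\lambda$, the vector $\zeta r_k$ is a section of $E_k\subset E_{k+1}$, and its first $k$ coordinates vanish at $w_\lambda$. Since $\Delta_{k+1}$ does not vanish there,
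$$(\zeta r_k)(w_\lambda)=y_\lambda\, r_{k+1}(w_\lambda)$$
for a unique scalar $y_\lambda$. The sections $r_1,\dots,r_{k-1},\zeta r_k$ have leading minor $\zeta$, and $\Delta_k$ has a simple zero at $w_\lambda$. So they form a local basis of $E_k$, and $y_\lambda\ne0$.

For $k<j$ we now have
$$u_{kj}(x)=\sum_{\lambda\in\Lambda_k}G(x,w_\lambda)\,y_\lambda\,u_{k+1,j}(w_\lambda),\tag{1}$$
because the difference of the two sides lies in $H^0(\mathcal L)=0$. Iterate (1), starting from $u_{jj}=1$. The coefficient of the pole of the right side at $o_a$ is then $F_{k,j-1,a}$. Since $u_{kj}$ is regular at $o_a$, we get $(w,y)\in Z_e(\mathcal R)$.

Conversely, take $(w,y)\in Z_e(\mathcal R)$ with all $y_\lambda\ne0$, and define $u$ by (1). Then $u(o)=1$, and $r_k$ is regular away from the points of colour $k$. Near $w_\lambda$ with $\lambda\in\Lambda_k$, the vector $r_k'=r_k-y_\lambda r_{k+1}/\zeta$ is regular. The flag extends across $w_\lambda$, with the following local bases of $E_m$:

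* $r_1,\dots,r_m$, if $m<k$;
* $r_1,\dots,r_{k-1},\zeta r_k$, if $m=k$;
* $r_1,\dots,r_m$ with $r_k$ replaced by $r_k'$, if $m>k$.

Each list is linearly independent at $w_\lambda$, and the leading minors are $1,\zeta,1$ respectively. So we obtain a point of $\widetilde M_e^\circ$ with $D_k=\sum_{\lambda\in\Lambda_k}w_\lambda$.

The two constructions are inverse to each other. They apply verbatim to families over any base scheme, with "nonzero" read as "invertible". So they give an isomorphism of schemes. ∎

**Lemma 3.2.** *There is a subset $\mathcal A\subset\mathcal R$ with $\mu_k(\mathcal A)\le e_k$ for all $k$ and $|\mathcal A|=g\binom n2-\delta(e)$.*

*Proof.* Let $a_{ij}$ be the number of chosen equations with interval $[i,j]$. We maximize $\sum a_{ij}$ subject to
$$0\le a_{ij}\le g,\qquad \sum_{[i,j]\ni k}a_{ij}\le e_k .$$
The dual linear program minimizes $\sum e_kb_k+g\sum b_{ij}$ subject to
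$$b_k,b_{ij}\ge0,\qquad b_{ij}+\sum_{k=i}^jb_k\ge1 .$$
Incidence matrices of intervals are totally unimodular. So both programs have integral optimal solutions, with equal values [S, Chapter 19].

In the dual we may take all variables in $\{0,1\}$. Then $(b_k)$ is the indicator of a set $I$, and $b_{ij}=1$ exactly for the intervals missing $I$. The number of intervals meeting $I$ is $\dim X_I$. So the optimal value is
$$\min_I\Big(\sum_{k\in I}e_k+g\binom n2-g\dim X_I\Big)=g\binom n2-\delta(e).\qquad∎$$

### 3.2 The dimension bound

**Proposition 3.3.** *For every flag variety $X$ and every $e$, we have $\dim M_e\le v(e)+\delta(e)$. If $X=\mathrm{Fl}$ and $e$ satisfies $(*)$, then $M_e$ is integral or empty.*

*Proof.* First let $X=\mathrm{Fl}$. The second assertion follows from Lemma 3.1 and Proposition 2.1(b). For the first, take $\mathcal A$ as in Lemma 3.2. Since $Z_e(\mathcal R)\subset Z_e(\mathcal A)$, Proposition 2.1(a) gives
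$$\dim M_e\le\binom n2+2|e|-|\mathcal A|=v(e)+\delta(e).$$

Now let $X$ be arbitrary, and let $W$ be a component of $M_e$. A vector bundle of rank at least two on $C$ has line subbundles of arbitrarily negative degree. So every $f\in W$ lifts to a map $\hat f:C\to\mathrm{Fl}$ whose degree $\hat e$ satisfies $\hat e_k>g\binom n2$ for all $k\notin\{s_1,\dots,s_l\}$.

There are countably many such $\hat e$. So for one of them, the image of $\operatorname{Mor}_{\hat e}(C,\mathrm{Fl})\to M_e$ contains a dense subset of $W$. The fibres of this morphism are spaces of sections of smooth flag bundles over $C$. By deformation theory, each nonempty fibre has dimension at least
$$\chi(\hat f^*T_{\mathrm{Fl}/X})=v_{\mathrm{Fl}}(\hat e)-v(e).$$
The case of complete flags now gives $\dim W\le v(e)+\delta_{\mathrm{Fl}}(\hat e)$.

Finally, $\delta_{\mathrm{Fl}}(\hat e)=\delta(e)$, because any set $I$ containing one of the new indices contributes a negative number to the maximum. ∎

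## 4. The boundary, and proofs of Theorems 1 and 2

The saturation $\bar E_\bullet$ of a chain $E_\bullet\in Q_d$ is a map of some degree $e$ with $0\le e\le d$. The chain lies in $M_d$ exactly when $e=d$.

Fix indices $\alpha_1,\dots,\alpha_N$. Let $Q(e,\kappa)\subset Q_d$ be the constructible set of chains whose saturation has degree $e$ and for which
$$\dim\ker\big(E_{\alpha_\nu}|_{p_\nu}\to\mathbb C^n\big)=\kappa_\nu\qquad\text{for all }\nu .$$
Finitely many of these sets cover $Q_d$. The following parameter count is of the type used in [Ku] for complete flags.

**Lemma 4.1.** $\ \dim Q(e,\kappa)\le v(d)+\delta(e)-|d-e|-\sum_\nu\kappa_\nu$.

*Proof.* Put $m=d-e$ and fix $\bar E_\bullet\in M_e$. We bound the dimension of the set of chains with this saturation.

Refine $\bar E_\bullet$ to a complete flag of subbundles $V_1\subset\dots\subset V_n=\mathcal O^n$. For a subsheaf $F\subset\mathcal O^n$ write $\operatorname{gr}_jF=(F\cap V_j)/(F\cap V_{j-1})$. For $j\le s_i$, the inclusion of line bundles $\operatorname{gr}_jE_i\subset\operatorname{gr}_jE_{i+1}$ defines an effective divisor $D_{ij}$.

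Suppose that the $D_{ij}$ are given. We construct $E_l,\dots,E_1$ in turn, and within $E_i$ we construct $E_i\cap V_j$ for $j=1,\dots,s_i$ in turn. Each step is the choice of a lift of $\operatorname{gr}_jE_i$ to $(E_{i+1}\cap V_j)/(E_i\cap V_{j-1})$. The lifts form an affine space over
$$\operatorname{Hom}\big(\operatorname{gr}_jE_i,\ (E_{i+1}\cap V_{j-1})/(E_i\cap V_{j-1})\big),$$
which has dimension $\sum_{j'<j}\deg D_{ij'}$. In total this gives $\sum_{i,j}(s_i-j)\deg D_{ij}$ parameters.

The determinant of $E_k\to\bar E_k$ has divisor $\sum_{i\ge k,\ j\le s_k}D_{ij}$, of degree $m_k$. This has two consequences.

First, $\kappa_\nu\le\sum_{i,j}\operatorname{mult}_{p_\nu}D_{ij}$. Since the $p_\nu$ are distinct, the divisors $D_{ij}$ depend on at most $\sum\deg D_{ij}-\sum\kappa_\nu$ parameters.

Second,
$$\sum_k(s_k-s_{k-1})m_k=\sum_{i,j}\deg D_{ij}\sum_{k\le i,\ s_k\ge j}(s_k-s_{k-1})\ \ge\ \sum_{i,j}(s_i-j+1)\deg D_{ij}.$$

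So the chains in $Q(e,\kappa)$ with saturation $\bar E_\bullet$ form a set of dimension at most
$$\sum_k(s_k-s_{k-1})m_k-\sum_\nu\kappa_\nu\ \le\ c(m)-|m|-\sum_\nu\kappa_\nu .$$
Now add $\dim M_e\le v(e)+\delta(e)$ and use $v(e)+c(m)=v(d)$. ∎

We also use the following *lowering* operation: replace $E_i$ by a subsheaf of finite colength that contains $E_{i-1}$. Every colength $r$ is possible. Choosing $r$ general points of $C$, and a hyperplane in the fibre of $E_i/E_{i-1}$ at each, gives a family of such subsheaves of dimension $r(s_i-s_{i-1})$. Several steps can be lowered at once, by requiring each new $E_i$ to contain the old $E_{i-1}$. Lowering a constant flag shows that $Q_d\ne\emptyset$ for all $d\ge0$.

### Proof of Theorem 1

For $e\le d$, the definition of $\delta$ gives $\delta(e)-|d-e|\le\delta(d)$. So Lemma 4.1 yields the upper bound.

For the lower bound, fix $I$. Consider chains in which $E_i$ is a constant subbundle for $i\in I$, and $\deg E_k=-d_k$ for $k\notin I$. Over each point of $X_I$, these chains form a product of nonempty hyperquot schemes of trivial bundles. By (T1), the whole family has dimension at least
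$$\dim X_I+(1-g)(\dim X-\dim X_I)+\sum_{k\notin I}(s_{k+1}-s_{k-1})d_k .$$

Now lower each $E_i$ with $i\in I$ by colength $d_i$. The original chain is recovered by saturating these steps. So we obtain a subset of $Q_d$ of dimension at least
$$v(d)+g\dim X_I-\sum_{i\in I}(s_{i+1}-s_i)d_i .\tag{2}$$
This is the lower bound. ∎

### Proof of Theorem 2

Assume $(*)$. Since $\dim X_I\le\sum_{i\in I}s_i(n-s_i)$, we have $g\dim X_I<\sum_{i\in I}d_i$ for every nonempty $I$. Therefore
$$\delta(d)=0,\qquad\text{and}\qquad \delta(e)<|d-e|\quad\text{for all } e\le d,\ e\ne d.\tag{3}$$
By Theorem 1 and (T1), $Q_d$ is a local complete intersection of pure dimension $v(d)$. By Lemma 4.1, $Q_d\setminus M_d$ has smaller dimension. So $M_d$ is dense, and in particular nonempty.

*Complete flags.* By Proposition 3.3, $M_d$ is integral, and hence so is $Q_d$. At a smooth point $f$ of $M_d$ we have $h^0(f^*T_X)=v(d)=\chi(f^*T_X)$. Thus $H^1(f^*T_X)=0$.

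*Partial flags.* For $r>g\binom n2$, let $\hat Q_r$ be the hyperquot scheme of complete flags with degree $d_i$ in rank $s_i$ and degree $r$ in all other ranks. It is integral by the previous case. Let $P_r\subset Q_d$ be its image, a closed irreducible subset.

Lowering the extra steps shows that $P_r\subset P_{r+1}$. Every chain can be refined to a complete chain of subsheaves, whose extra steps can then be lowered to a common degree. Hence $\bigcup_r P_r=Q_d$. An increasing sequence of closed irreducible subsets of $Q_d$ stabilizes, so $Q_d$ is irreducible.

Take a map $\hat f\in\hat Q_r$ with $H^1(\hat f^*T_{\mathrm{Fl}})=0$, and let $f$ be its projection to $X$. The surjection $\hat f^*T_{\mathrm{Fl}}\to f^*T_X$ gives $H^1(f^*T_X)=0$, so $Q_d$ is smooth at $f$. Thus $Q_d$ is generically reduced, and hence integral.

*Necessity.* Suppose that $s_{i+1}=s_i+1$, and take $I=\{i\}$ in (2). If $d_i<g\,s_i(n-s_i)$, then $\dim Q_d>v(d)$. If $d_i=g\,s_i(n-s_i)$, then $d_i>0$, so the subset in (2) lies in $Q_d\setminus M_d$ and has dimension at least $v(d)$. In both cases the conclusion of the theorem fails. ∎

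## 5. Proof of Theorem 3

Since $s_i(n-s_i)\le\dim X$, condition $(*)$ holds in both parts. So $M_d$ is a variety of dimension $v(d)$.

Apply (T2) to $\mathrm{ev}:M_d\to X^N$, treating separately the smooth and singular loci of $M_d$ and of $\prod Y_\nu$. It follows that $T$ is a finite reduced subscheme of the smooth locus of $M_d$. It remains to show that the boundary of each compactification contributes nothing.

### Part (a)

The special Schubert variety of class $c_{\beta_\nu}(S_{\alpha_\nu}^\vee)$ is the locus where $W_\nu\otimes\mathcal O\to S_{\alpha_\nu}^\vee$ is not injective. Here $W_\nu\subset(\mathbb C^n)^\vee$ is a general subspace of dimension $s_{\alpha_\nu}-\beta_\nu+1$. Let $\mathcal Y_\nu\subset Q_d$ be the degeneracy scheme of $W_\nu\otimes\mathcal O\to\mathcal E_{\alpha_\nu}^\vee|_{p_\nu}$. Then $M_d\cap\bigcap_\nu\mathcal Y_\nu=T$.

On $Q(e,\kappa)$, the image of $E_{\alpha_\nu}|_{p_\nu}$ in $\mathbb C^n$ is a point $H_\nu$ of the Grassmannian $\mathrm{Gr}(s_{\alpha_\nu}-\kappa_\nu,n)$. The chain lies in $\mathcal Y_\nu$ exactly when $W_\nu\to H_\nu^\vee$ is not injective. This condition has codimension $\max(\beta_\nu-\kappa_\nu,0)$ in that Grassmannian.

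For $e\ne d$, (T2), Lemma 4.1 and (3) show that $Q(e,\kappa)\cap\bigcap_\nu\mathcal Y_\nu$ has dimension at most
$$\dim Q(e,\kappa)-\sum_\nu(\beta_\nu-\kappa_\nu)\ \le\ \delta(e)-|d-e|\ <\ 0 .$$
So this intersection is empty, and $\bigcap_\nu\mathcal Y_\nu=T$. By (T2) again, the kernel in each $W_\nu$ is one-dimensional at every point of $T$.

The tautological section of $\bigoplus_\nu\mathcal E^\vee_{\alpha_\nu}|_{p_\nu}\boxtimes\mathcal O_{\mathbb P(W_\nu)}(1)$ on $Q_d\times\prod_\nu\mathbb P(W_\nu)$ therefore has zero scheme isomorphic to $T$. The top Chern class of this bundle pushes forward to $\prod_\nu c_{\beta_\nu}(\mathcal E^\vee_{\alpha_\nu}|_{p_\nu})$. Since $[Q_d]^{\rm vir}=[Q_d]$, the integral equals $\#T$. ∎

### Part (b)

For $m\neq 0$, let $R_m\subset X\times X$ be the image of $\overline{\mathcal M}_{0,2}(X,m)$ under evaluation. Let $R_0$ be the diagonal.

**Lemma 5.1.** *The fibres of the first projection $R_m\to X$ have dimension at most $c(m)-\|m\|$.*

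*Proof.* We may assume $m\neq0$. We use the chain argument of Fulton and Woodward [FW].

The set $R_m$ is $GL_n$-stable, and each orbit in $X\times X$ contains a pair of points fixed by the diagonal torus. If such a pair lies in $R_m$, Borel's fixed point theorem gives a torus-fixed stable map through it. So the two points are joined by a chain of torus-stable irreducible curves, of degrees $\theta_1,\dots,\theta_r$ with $m'=m-\sum_t\theta_t\ge0$. These curves are orbits of root subgroups $SL_2$, so every entry of every $\theta_t$ is $0$ or $1$.

Thus $R_m$ lies in a finite union of composites of correspondences $R_{\theta_1},\dots,R_{\theta_r}$ of this kind. We have $\dim\overline{\mathcal M}_{0,2}(X,\theta)=\dim X+c(\theta)-1$. By homogeneity, the fibres of $R_\theta\to X$ have dimension at most $c(\theta)-1$. The fibres of the composite therefore have dimension at most
$$\sum_t(c(\theta_t)-1)=c(m)-r-c(m').$$
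Finally, $r+c(m')\ge r+\|m'\|\ge\|m\|$. ∎

A point of $\overline M_d\setminus M_d$ consists of a map $f:C\to X$ of degree $e\le d$, $e\ne d$, with rational trees attached. The $\nu$-th marking is either $p_\nu$ itself or lies on a tree attached at $p_\nu$. Let $m_\nu$ be the degree of that tree, with $m_\nu=0$ in the first case. Put $m_0=d-e-\sum_{\nu\geq1} m_\nu\ge0$.

The image $x_\nu$ of the $\nu$-th marking satisfies $(f(p_\nu),x_\nu)\in R_{m_\nu}$. By Proposition 3.3 and Lemma 5.1, the image in $X^N$ of this part of the boundary has dimension at most
$$v(e)+\delta(e)+\sum_{\nu=1}^N\big(c(m_\nu)-\|m_\nu\|\big)\ \le\ v(d)+\delta(e)-\|d-e\| .$$
The inequality uses $c(m_0)\ge\|m_0\|$ and the triangle inequality. Since every $d_i>g\dim X$,
$$\delta(e)\le\max\big(0,\ g\dim X-\min_ie_i\big)<\|d-e\| .$$

So the image of the boundary has dimension less than $v(d)$. By (T2) it misses $\prod Y_\nu$. The preimage of $\prod Y_\nu$ in $\overline M_d$ is therefore $T$. Near $T$ the space $\overline M_d$ is smooth of the expected dimension, so its virtual class is the fundamental class there. Hence the invariant equals $\#T$. ∎

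## 6. Proof of Theorem 4

We reduce to large degree by a degree shift, as was done for Grassmannians in [Be, MO]. Put $s=(s_1,\dots,s_l)$ and $h=c_{s_l}(S_l^\vee)$, which is a special class. Note that $c(s)=ns_l$. We may assume that $\sum\beta_\nu=v(d)$, since otherwise both sides vanish.

**Hyperquot integrals.** Twisting a chain by $\mathcal O(-p)$ gives an embedding $\iota:Q_d\to Q_{d+s}$. By [OSX, Proposition 2.5],
$$\iota_*[Q_d]^{\rm vir}=c_{s_l}(\mathcal E_l^\vee|_p)^n\cap[Q_{d+s}]^{\rm vir}.$$
The cohomology classes $c_\beta(\mathcal E_\alpha^\vee|_p)$ do not depend on $p$, and they pull back under $\iota$ to the corresponding classes on $Q_d$. Hence
$$\mathrm{HQ}_d(\gamma_1,\dots,\gamma_N)=\mathrm{HQ}_{d+s}(\gamma_1,\dots,\gamma_N,\underbrace{h,\dots,h}_{n}).\tag{4}$$

**Gromov–Witten invariants.** Degenerate the pointed curve so that the markings lie on a rational tail. The splitting axiom gives
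$$\sum_d\mathrm{GW}_d(\gamma_1,\dots,\gamma_N)\,q^d=\tau_g(\gamma_1*\dots*\gamma_N).$$
Here $*$ is the small quantum product, and $\tau_g$ is the $\mathbb Q[q]$-linear extension of $\gamma\mapsto\sum_d\mathrm{GW}_d(\gamma)q^d$; compare [BP].

The class $h$ is that of the Schubert variety of flags contained in a fixed hyperplane. This is a Seidel class, and the cyclic symmetry of quantum cohomology [Bel, CMP] gives
$$h^{*n}=q_1^{s_1}\cdots q_l^{s_l}.$$
So (4) also holds with $\mathrm{GW}$ in place of $\mathrm{HQ}$.

**Conclusion.** Apply both identities $k$ times, where $k$ is chosen so that $d_i+ks_i>g\dim X$ for all $i$. By Theorem 3(a) and (b), the two resulting invariants of degree $d+ks$ count the same finite set of maps. They are therefore equal and nonnegative. ∎
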